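\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Horn}{\operatorname{Horn}}
\newcommand{\pf}{\noindent{\em Proof :} }

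\begin{document}

\title{Thompson problem for ordered symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the vector-valued side lengths of timelike polygons in every irreducible ordered symmetric space. They are the same as in the tangent space, and they are described by reversing an explicit part of the Riemannian triangle inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the triangle inequality in symmetric spaces that carry a causal order.

Let $\gog=\gk\oplus\gp$ be a non-compact real simple Lie algebra, with Cartan involution $\theta$. Let $K\subset G$ be the corresponding connected subgroups of the simply connected group with Lie algebra $\gog\otimes\C$. We fix a closed Weyl chamber $\ga^+$ in a maximal abelian subspace $\ga\subset\gp$, and an integer $s\geq 2$. Writing $\xi=(\xi_1,\ldots,\xi_s;\xi_0)$, we consider
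\begin{align*}
\Horn^s(G/K)&:=\big\{\xi\in(\ga^+)^{s+1}\,;\ e^{\xi_0}\in Ke^{\xi_1}K\cdots e^{\xi_s}K\big\},\\
\Horn^s(\gp)&:=\big\{\xi\in(\ga^+)^{s+1}\,;\ \xi_0\in K\xi_1+\cdots+K\xi_s\big\}.
\end{align*}
For $G=SL_n(\C)$, the first set records the singular values of a product of matrices, and the second one the eigenvalues of a sum of Hermitian matrices. Thompson conjectured that they coincide. This was proved by Klyachko, and later for all groups \cite{Kl,AMW,KLM1,EL}.

\begin{theo}\label{theo:thompson}
We have $\Horn^s(G/K)=\Horn^s(\gp)$.
\end{theo}

The shape of this set is also known \cite{OS,KLM1,KLM2,BK,Re}.

\begin{theo}\label{theo:cone}
$\Horn^s(\gp)$ is a closed convex polyhedral cone. It depends only on the Weyl group acting on $\ga$, and its facets are given by Schubert calculus.
\end{theo}

We ask what becomes of these two theorems when $K$ is replaced by a non-compact group. The basic case is that of $J$-expansive matrices. Let $J={\rm Diag}({\rm Id}_p,-{\rm Id}_q)$. By Potapov \cite{Po}, an invertible matrix with $A^*JA>J$ can be written $A=ue^au'$, with $u,u'\in U(p,q)$ and $a$ real diagonal. The entries of $e^a$ are the {\em $J$-singular values} of $A$. How are those of $A$, $B$ and $AB$ related? Foth and Lamb \cite{FL} proved the analogue of Thompson's conjecture for $p=q=1$. As far as we know, the question has remained open in higher rank. We answer it for all ordered symmetric spaces.

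These spaces are obtained as follows. Suppose that $z\in\ga^+$ is a non-zero element such that $\ad z$ has eigenvalues $-1,0,1$, and let $\gog=\gn^-\oplus\gl\oplus\gn^+$ be the eigenspace decomposition. Let $\tau$ be the involution equal to $\theta$ on $\gl$ and to $-\theta$ on $\gn^\pm$. Its eigenspaces for $+1$ and $-1$ are
$$
\gh=\gu\oplus\{Y-\theta Y\,;\ Y\in\gn^+\},\qquad \gq=\gs\oplus\{Y+\theta Y\,;\ Y\in\gn^+\},
$$
where $\gu=\gl\cap\gk$ and $\gs=\gl\cap\gp$. Let $U\subset H$ be the connected subgroups with Lie algebras $\gu\subset\gh$. Up to covering, the spaces $G/H$ are exactly the irreducible ordered (or non-compactly causal) symmetric spaces \cite{HO}. They include the de Sitter spaces, the spaces $SL_{p+q}(\R)/SO_0(p,q)$, and $H_\C/H$ for every simple group $H$ of Hermitian type.

Let $\ga^+_L\supset\ga^+$ be the Weyl chamber of $\gl$. The length of a future directed timelike segment of $G/H$ is a vector of
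$$
\Cc:=\{\xi\in\ga_L^+\,;\ \beta(\xi)>0\ \hbox{for every root $\beta$ of $\gn^+$}\}.
$$
The sets to be compared are
\begin{align*}
\Horn^s(G/H)&:=\big\{\xi\in\Cc^{s+1}\,;\ e^{\xi_0}\in He^{\xi_1}H\cdots e^{\xi_s}H\big\},\\
\Horn^s(\gq)&:=\big\{\xi\in\Cc^{s+1}\,;\ \xi_0\in H\xi_1+\cdots+H\xi_s\big\}.
\end{align*}

\medskip
\noindent{\bf Theorem A.} {\em We have $\Horn^s(G/H)=\Horn^s(\gq)$.}
\medskip

This gives a global version of a formula that Rouvi\`ere \cite{Ro} established near the origin.

\medskip
\noindent{\bf Corollary.} {\em For any $X,Y\in H\Cc$, there exist $h,h'\in H$ such that $e^{X/2}e^Ye^{X/2}=e^{hX+h'Y}$.}
\medskip

To compute these sets we use an idea of Paradan \cite{P1}. He showed that the additive problem for a Hermitian group is equivalent to a problem for its maximal compact subgroup, provided that one adds a linear representation: the normal space to the diagonal in a product of symmetric domains. In our setting this representation is
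$$
V:=\{(Y_1,\ldots,Y_s)\in(\gn^+)^s\,;\ Y_1+\cdots+Y_s=0\}.
$$
For $Y\in\gn^+$ we put $m(Y):=-[Y,\theta Y]\in\gs$.

\begin{defi}
$\Pi^s$ is the set of $\xi\in(\ga_L^+)^{s+1}$ for which there exist $\eta_j\in U\xi_j$ and $Y\in V$ such that $\xi_0=\sum_{j=1}^s\big(\eta_j+m(Y_j)\big)$.
\end{defi}

This compact model also governs products.

\medskip
\noindent{\bf Theorem B.} {\em We have $\Horn^s(G/H)=\Pi^s\cap\Cc^{s+1}$.}
\medskip

The same model appears a second time, with the opposite sign, when one studies long thin polygons in the Riemannian space $G/K$. Let $w_L$ be the longest element of the Weyl group of $\gl$. We put $\xi^*=-w_L\xi$, and $\bz=(z,\ldots,z;sz)$.

\medskip
\noindent{\bf Theorem C.} {\em An element $\xi\in\Cc^{s+1}$ belongs to $\Horn^s(G/H)$ if and only if $N\bz+\xi^*\in\Horn^s(G/K)$ for all large $N$.}
\medskip

Thus the triangle inequalities of $G/H$ are found by selecting those of $G/K$ which are equalities at $\bz$, twisting them by $w_L$, and {\em reversing} them. The resulting list, given in \S\ref{sec:facets}, is irredundant. In rank one it reduces to the reverse triangle inequality $\xi_0\geq\xi_1+\cdots+\xi_s$ of relativity. The case of $J$-expansive matrices is written out in \S\ref{sec:example}.

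We also consider sides which are not timelike. Let $G$ be a simply connected complex simple group, and let $H$ be {\em any} real form of $G$ with a compact Cartan subalgebra $i\ga$. Here $\gq=i\gh$. Let $\ga_{se}$ be the set of elements of $\ga$ whose stabilizer in $H$ is compact. We define $\Horn^s_{se}(G/H)$ and $\Horn^s_{se}(\gq)$ as above, with $\ga_{se}$ in place of $\Cc$.

\medskip
\noindent{\bf Theorem D.} {\em We have $\Horn^s_{se}(\gq)\subset\Horn^s_{se}(G/H)\subset\overline{\Horn^s_{se}(\gq)}$.}
\medskip

Since $\Horn^s_{se}(\gq)$ is semi-algebraic, Thompson's equivalence holds for all these real forms outside a set of positive codimension. In this generality we do not prove it on the exceptional set.

\medskip

Here is how our arguments relate to earlier work.
\begin{enumerate}
\item[$-$] When $\gog$ is complex, $\Horn^s(\gq)$ is the holomorphic Horn cone, and the equality $\Horn^s(\gq)=\Pi^s\cap\Cc^{s+1}$ is due to Paradan \cite{P1}; see also \cite{We,P2,P3}. He proves it by quantization. We reach his model by a deformation in the direction of $z$, in the spirit of Deltour \cite{De}. This needs no symplectic structure, so it applies to real $\gog$.
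\item[$-$] For products, Neeb's convexity theorem \cite{Ne} describes the abelian projection of one double coset $He^\xi H$, and this yields necessary conditions of Lidskii type.
\item[$-$] Arguing with walls made of reducible solutions is familiar in the study of products of conjugacy classes \cite{FW,MZ}. The time function of \S\ref{sec:proper} is the standard tool for the compactness of causal intervals \cite{FHO,HO}. For compact $H$, the use of connections on the sphere to pass from sums to products goes back to Alekseev and Malkin \cite{AM}.
\end{enumerate}

\subsection*{Notations}

We write $gX$ for $\Ad(g)X$. The Killing form of $\gog$ is $b$, and $(X,Y)=-b(X,\theta Y)$ is the associated scalar product. The centralizer of $\gamma$ in $\gog$ is $\gog^\gamma$. The Weyl groups of $\gl$ and $\gog$ are $W_L\subset W$. We put $\gm=\{Y-\theta Y\,;\ Y\in\gn^+\}$, so that $H=\exp(\gm)U$ is the Cartan decomposition of $H$. Note that
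\begin{equation}\label{eq:m}
(m(Y),\gamma)=([\gamma,Y],Y),\qquad Y\in\gn^+,\ \gamma\in\gs.
\end{equation}

\section{The set $\Horn^s(G/H)$: first properties}

\subsection{The cone of timelike vectors}

The set $\gs^+:=U\Cc$ consists of the $\eta\in\gs$ such that $\ad\eta$ is positive definite on $\gn^+$. We put $\Omega:=H\Cc\subset\gq$.

\begin{lem}\label{lem:omega}
\begin{enumerate}
\item If $\eta\in\gs^+$, then $\gog^\eta\subset\gl$.
\item If $Z\in\gm$, $\gamma\in\gs$ and $e^Z\gamma\in\gs$, then $[Z,\gamma]=0$.
\item $\Omega$ is open in $\gq$, and $(Z,\eta)\mapsto e^Z\eta$ is a diffeomorphism from $\gm\times\gs^+$ onto $\Omega$. The orbit of $X\in\Omega$ meets $\Cc$ at a single point $\lambda(X)$, and $\lambda:\Omega\to\Cc$ is continuous and open.
\item If $X\in\Omega$ stays bounded and $\lambda(X)$ stays in a compact subset of $\Cc$, then $X$ stays in a compact subset of $\Omega$.
\end{enumerate}
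\end{lem}

\pf The first point holds because $\ad\eta$ preserves the grading and is invertible on $\gn^\pm$. For the second one, the $\gk$-component of $e^Z\gamma$ is $\sinh(\ad Z)\gamma$. Since $\ad Z$ is symmetric, we have
\begin{equation}\label{eq:sinh}
\|\sinh(\ad Z)\gamma\|\geq\|[Z,\gamma]\|,
\end{equation}
and the assertion follows.

Suppose that $e^Zu\eta\in\gs^+$, with $Z\in\gm$, $u\in U$ and $\eta\in\gs^+$. The first two points give $Z\in\gl\cap\gm=0$. So the map $H\times_U\gs^+\to\Omega$ is bijective. It is a local diffeomorphism into $\gq$, because $[\eta,Y-\theta Y]=Y'+\theta Y'$ with $Y'=[\eta,Y]$. This proves the third point. The same formula shows that $\|[Z,\eta]\|\geq c\|Z\|$, with $c>0$ uniform for $\eta$ in a compact subset of $\gs^+$. The last point then follows from (\ref{eq:sinh}). $\Box$

\medskip

Let $P^-$ be the parabolic subgroup with Lie algebra $\gl\oplus\gn^-$. We need the following classical facts, due to Olshanski and \'Olafsson; see \cite[Chapters 4 and 5]{HO} and \cite{FHO}.

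\begin{theo}\label{theo:olshanski}
$\Omega$ is a convex cone whose closure contains no line. The set $S=\exp(\Omega)H$ is a subsemigroup of $G$, and it is contained in $P^-H$.
\end{theo}

In particular there is $v\in\gq$ such that $(v,X)\geq\|X\|$ on $\Omega$. The cone $\Omega$ and the norm are invariant under $U$ and under $-\theta$. After averaging, $v$ is a $U$-fixed vector of $\gs$. It is then a multiple of $z$, since $P^-$ is a maximal parabolic subgroup. So there exists $c_0>0$ such that
\begin{equation}\label{eq:time}
(z,X)\geq c_0\|X\|,\qquad X\in\Omega.
\end{equation}

\subsection{From sums to products}

Let $X=(X_1,\ldots,X_s)\in\Omega^s$ and $t>0$. We put $g_0=1$ and $g_j=e^{tX_1}\cdots e^{tX_j}$. By Theorem \ref{theo:olshanski}, there is $\Psi_t(X)\in\Omega$ such that $g_sH=e^{t\Psi_t(X)}H$. Computing $g_s\tau(g_s)^{-1}$ gives
\begin{equation}\label{eq:psi}
e^{2t\Psi_t(X)}=e^{tX_1}\cdots e^{tX_s}e^{tX_s}\cdots e^{tX_1}.
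\end{equation}
The operator $2t\ad\Psi_t(X)$ has real eigenvalues, so it is the principal logarithm of the adjoint action of the right hand side. Hence $\Psi_t(X)$ is unique and $H$-equivariant. It extends to an analytic function of $(t,X)\in[0,\infty)\times\Omega^s$, with
$$
\Psi_0(X)=X_1+\cdots+X_s.
$$

For $\xi\in\Cc^{s+1}$ and $t\in[0,1]$, we define the polygon space
$$
M_t(\xi):=\{X\in H\xi_1\times\cdots\times H\xi_s\,;\ \Psi_t(X)=\xi_0\}.
$$
Since $He^{\xi_1}H\cdots e^{\xi_s}H=\exp(H\xi_1)\cdots\exp(H\xi_s)H$, we have
$$
\xi\in\Horn^s(G/H)\Longleftrightarrow M_1(\xi)\neq\emptyset,\qquad
\xi\in\Horn^s(\gq)\Longleftrightarrow M_0(\xi)\neq\emptyset.
$$

\subsection{Properness}\label{sec:proper}

The orbits $H\xi_j$ are not compact. The next result makes up for this, uniformly in $t$.

\begin{prop}\label{prop:proper}
Let $\mathcal K\subset\Cc^{s+1}$ be compact. The set of triples $(t,\xi,X)$ with $t\in[0,1]$, $\xi\in\mathcal K$ and $X\in M_t(\xi)$ is compact. In particular, $\Horn^s(G/H)$ and $\Horn^s(\gq)$ are closed in $\Cc^{s+1}$.
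\end{prop}

\pf By Lemma \ref{lem:omega}, it is enough to bound the $X_j$. Choose $R$ such that $(z,\xi_0)\leq c_0R$ on $\mathcal K$. If $t=0$, then (\ref{eq:time}) gives $\|X_j\|\leq R$. Suppose that $t>0$.

Let $o$ be the base point of $G/H$. The group $P^-\cap H$ is contained in $P^-\cap\tau(P^-)$, so it centralizes $z$ and is equal to $U$. The orbit $P^-o\simeq P^-/U$ is open in $G/H$. We equip it with the $P^-$-invariant Riemannian metric given by the norm of $\gq={\rm T}_o(G/H)$. This metric is homogeneous, hence complete. We also consider the function
$$
f(po)=-2\log\big|\det\Ad(p)\vert_{\gn^-}\big|,\qquad p\in P^-.
$$
Its differential is $P^-$-invariant, and is equal to $(z,\cdot)$ at $o$. By (\ref{eq:time}), we have $df(v)\geq c_0\|v\|$ for every vector $v$ tangent to $P^-o$ that lies in the $G$-invariant cone field defined by $\Omega$.

Consider the broken geodesic with sides $u\in[0,t]\mapsto g_{j-1}e^{uX_j}o$, for $1\leq j\leq s$. It stays in $P^-o$ by Theorem \ref{theo:olshanski}, and its velocity lies in the cone field. It joins $o$ to $e^{t\xi_0}o$, where $f$ takes the value $t(z,\xi_0)$. So its length is at most $tR$.

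It follows that on each side there is a time $u$ at which the speed is at most $R$. The corresponding point is at distance at most $R$ from $o$. So the velocity at that time lies in a fixed compact subset of ${\rm T}(G/H)=G\times_H\gq$. The geodesic flow $[g,X]\mapsto[ge^{uX},X]$ is continuous and defined for all $u$. Flowing back for a time at most $1$, we see that $[g_{j-1},X_j]$ lies in a fixed compact set. If $X_1,\ldots,X_{j-1}$ are bounded, then so is $g_{j-1}$, and therefore so is $X_j$. We conclude by induction on $j$. $\Box$

\section{The compact model}

For $\xi\in(\ga_L^+)^{s+1}$, we consider the $U$-equivariant map
$$
\Phi:U\xi_1\times\cdots\times U\xi_s\times V\longrightarrow\gs,\qquad
\Phi(\eta,Y)=\sum_{j=1}^s\big(\eta_j+m(Y_j)\big).
$$
By definition, $\xi\in\Pi^s$ if and only if $\xi_0$ is a value of $\Phi$. By (\ref{eq:m}), the relation $\Phi(\eta,Y)=\xi_0$ implies $\sum_j\|Y_j\|^2=(z,\xi_0-\xi_1-\cdots-\xi_s)$. Hence $\Pi^s$ is closed.

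\subsection{Critical points}

In this subsection and the next one, $\Psi_t$ is restricted to the product of orbits $H\xi_1\times\cdots\times H\xi_s$ whenever we speak of its critical points.

\begin{lem}\label{lem:critical}
\begin{enumerate}
\item If $X$ is a critical point of $\Psi_t$ for some $t\geq0$, there is a non-zero $\gamma\in\gq$ commuting with all the $X_j$.
\item If $(\eta,Y)$ is a critical point of $\Phi$, there is a non-zero $\gamma\in\gs$ commuting with all the $\eta_j$ and all the $Y_j$.
\end{enumerate}
\end{lem}

\pf For $t=0$, take a non-zero $\gamma\in\gq$ which is $b$-orthogonal to $\sum_j[\gh,X_j]$. Then $[X_j,\gamma]$ belongs to $\gh$ and is $b$-orthogonal to $\gh$, so it vanishes.

Let $t>0$. The map $A\mapsto e^{tA}H$ is a local diffeomorphism on $\Omega$, because $\ad A$ has real eigenvalues. So $X$ is a critical point of $X\mapsto g_sH$. The image of the differential of this map in $\gog/g_s\gh$ is spanned by the vectors $g_{j-1}Z-g_jZ$, with $Z\in\gh$. Take a non-zero $\gamma\in\gog$ which is $b$-orthogonal to these vectors and to $g_s\gh$, and put $\gamma_j=g_j^{-1}\gamma$. Then $\gamma_s\in\gq$ and $\gamma_{j-1}-\gamma_j\in\gq$, so all the $\gamma_j$ belong to $\gq$. The $\gh$-component of the relation $\gamma_{j-1}=e^{tX_j}\gamma_j$ reads $\sinh(t\ad X_j)\gamma_j=0$. As $\ad X_j$ is diagonalizable over $\R$, we get $[X_j,\gamma_j]=0$. Hence all the $\gamma_j$ are equal to $\gamma$, and the first point follows.

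Finally, let $\gamma\in\gs$ be non-zero and orthogonal to the image of $d\Phi$. Varying $\eta_j$ gives $[\gamma,\eta_j]=0$ as above. Varying $Y$ in the direction $([\gamma,Y_j])_j\in V$ gives $\sum_j\|[\gamma,Y_j]\|^2=0$, by (\ref{eq:m}). $\Box$

\subsection{Walls and generic elements}

Let $\Gamma\subset\ga$ be the union of the $W$-orbits of the fundamental coweights of $\gog$. It is a finite set. For every non-zero $\gamma\in\ga$, there is $\gamma'\in\Gamma$ such that $\gog^\gamma\subset\gog^{\gamma'}$.

\begin{defi}
A {\em wall} is a hyperplane of $\ga^{s+1}$ with equation
$$
(\xi_0-w_1\xi_1-\cdots-w_s\xi_s,\gamma')=0,\qquad\hbox{where}\quad w_j\in W_L,\ \gamma'\in\Gamma.
$$
An element $\xi$ is {\em generic} if it lies on no wall.
\end{defi}

Since $W_L$ fixes $z$, every wall contains $\bz$. The same walls control all our problems.

\begin{prop}\label{prop:walls}
Let $\xi\in(\ga_L^+)^{s+1}$ be generic. Then $\xi_0$ is a regular value of $\Phi$. If $\xi\in\Cc^{s+1}$, it is also a regular value of $\Psi_t$ for every $t\geq0$.
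\end{prop}

\pf Let $X$ be a critical point of $\Psi_t$ with $\Psi_t(X)=\xi_0$, and let $\gamma$ be given by Lemma \ref{lem:critical}. Then $\gamma$ commutes with $\xi_0$: this is clear for $t=0$, and follows from (\ref{eq:psi}) for $t>0$. So $\gamma\in\gl\cap\gq=\gs$. After moving $X$ and $\gamma$ by an element of $U$ fixing $\xi_0$, we may assume that $\gamma\in\ga$. Choose $\gamma'\in\Gamma$ with $\gog^\gamma\subset\gog^{\gamma'}$.

Write $X_j=e^{Z_j}\eta_j$, with $Z_j\in\gm$ and $\eta_j\in U\xi_j$. The element $e^{-Z_j}\gamma\in\gq$ commutes with $\eta_j$, so it lies in $\gs$. By Lemma \ref{lem:omega}, $Z_j$ commutes with $\gamma$, and then so does $\eta_j$. Both elements therefore commute with $\gamma'$. We can move $\eta_j$ into $\ga$ by an element of $U$ fixing $\gamma'$. This gives
$$
b(X_j,\gamma')=(\eta_j,\gamma')=(w_j\xi_j,\gamma')\qquad\hbox{for some } w_j\in W_L.
$$

We claim that $b(\xi_0,\gamma')=\sum_jb(X_j,\gamma')$. This is obvious for $t=0$. For $t>0$, let $\gog=\bigoplus_a\gog_a$ be the eigenspace decomposition of $\ad\gamma'$. The formula
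$$
\chi(g)=\sum_a a\log\big|\det\Ad(g)\vert_{\gog_a}\big|
$$
defines a homomorphism from the centralizer of $\gamma'$ in $G$ to $\R$, and $\chi(e^A)=b(A,\gamma')$ for $A\in\gog^{\gamma'}$. The claim follows by applying $\chi$ to (\ref{eq:psi}). So $\xi$ lies on a wall, which is a contradiction.

Now let $(\eta,Y)$ be a critical point of $\Phi$ with $\Phi(\eta,Y)=\xi_0$. The element $\gamma$ of Lemma \ref{lem:critical} commutes with $\eta_j$, $Y_j$ and $\theta Y_j$, hence with $\xi_0$. We may again assume that $\gamma\in\ga$, and choose $\gamma'$ as before. Then $(m(Y_j),\gamma')=0$ by (\ref{eq:m}), and $(\eta_j,\gamma')=(w_j\xi_j,\gamma')$. So $\xi$ lies on a wall in this case too. $\Box$

\begin{lem}\label{lem:dense}
Generic elements are dense in each of the sets $\Horn^s(G/H)$, $\Horn^s(\gq)$ and $\Pi^s$.
\end{lem}

\pf Let $\eta\in\ga$ be regular, and let $Y\in\gn^+$ have a non-zero component in every root space of $\gn^+$. The centralizer of $\eta$ in $\gq$ is $\ga$. The roots of $\gn^+$ span $\ga^*$, because $\gn^+$ and $\gn^-$ generate the simple algebra $\gog$. So no non-zero element of $\gq$ commutes with both $\eta$ and $Y+\theta Y$. Since $s\geq2$, the tuples $X\in\gq^s$ with trivial common centralizer in $\gq$ form a non-empty Zariski open set.

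Let $X\in M_t(\xi)$. After a small perturbation in $\Omega^s$, the tuple $X$ belongs to this open set. By Lemma \ref{lem:critical}, the restriction of $\Psi_t$ to $HX_1\times\cdots\times HX_s$ is then open near $X$. As $\lambda$ is open, a second small perturbation, which does not change the $\lambda(X_j)$, moves $\lambda(\Psi_t(X))$ off any given finite union of affine hyperplanes of $\ga$. We can thus make $\xi'=(\lambda(X_1),\ldots,\lambda(X_s);\lambda(\Psi_t(X)))$ generic. It is close to $\xi$ since $\lambda$ is continuous, and $M_t(\xi')\neq\emptyset$ by equivariance.

The argument for $\Pi^s$ is the same, with $\gs^s\times V$ in place of $\Omega^s$. The relevant Zariski open set contains the points with $\eta_1=\eta$ and $Y_1=-Y_2=Y$. $\Box$

\subsection{Two limits}

We now show that the compact model is a limit of the ordered problem, and also of the Riemannian one.

\begin{prop}\label{prop:limit}
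Consider one of the following two properties of a real number $N$:
\begin{enumerate}
\item[$(+)$] $N\bz+\xi\in\Horn^s(\gq)$, where $\xi\in\Cc^{s+1}$ is given;
\item[$(-)$] $N\bz+\xi^*\in\Horn^s(\gp)$, where $\xi\in(\ga_L^+)^{s+1}$ is given.
\end{enumerate}
If the property holds for all large $N$, then $\xi\in\Pi^s$. The converse is true when $\xi$ is generic.
\end{prop}

\pf Let $\epsilon=\pm1$ be the sign of the case considered, and write $N=r^{-2}$. For $Y_j\in\gn^+$ and $\eta_j\in U\xi_j$, we put
\begin{equation}\label{eq:chart}
X_j=\exp\big(r(Y_j-\epsilon\theta Y_j)\big)\,\big(r^{-2}z+\epsilon\eta_j\big).
\end{equation}
This element lies in $H(Nz+\xi_j)$ if $\epsilon=1$, and in $K(Nz+\xi_j^*)$ if $\epsilon=-1$. Note that $Nz+\xi^*_j\in\ga^+$ for large $N$. Our property then says that the equation
\begin{equation}\label{eq:sum}
D:=X_1+\cdots+X_s-sr^{-2}z-\epsilon\xi_0=0
\end{equation}
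has a solution in these orbits. Expanding the exponential, we find
$$
X_j=r^{-2}z-r^{-1}(Y_j+\epsilon\theta Y_j)+\epsilon\big(\eta_j+m(Y_j)\big)+O(r).
$$
The vector $D$ belongs to $\gq$ or to $\gp$, so it is determined by its components $D_\gs$ and $D_{\gn^+}$. The map $E_r(\eta,Y)=(\epsilon D_\gs,-rD_{\gn^+})$ extends analytically to $r=0$, and
$$
E_0(\eta,Y)=\Big(\sum_j\big(\eta_j+m(Y_j)\big)-\xi_0\,,\ \sum_jY_j\Big).
$$
Thus $E_0$ has a zero if and only if $\xi\in\Pi^s$. If $\xi$ is generic, then $0$ is a regular value of $E_0$, by Proposition \ref{prop:walls}. A zero of $E_0$ then persists for small $r$, which proves the converse statement.

For the direct statement, it suffices to show that for small $r$ every solution of (\ref{eq:sum}) has the form (\ref{eq:chart}), with $Y_j$ bounded independently of $r$. Indeed, a limit point as $r\to0$ is then a zero of $E_0$.

Let $\epsilon=1$. By Lemma \ref{lem:omega}, every point of the orbit has the form (\ref{eq:chart}). With $Z_j=r(Y_j-\theta Y_j)$, we have
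$$
(z,e^{Z_j}z)=(z,\cosh(\ad Z_j)z)\geq\|z\|^2+r^2\|Y_j\|^2,
$$
and $(z,e^{Z_j}\eta_j)>0$ by (\ref{eq:time}). Pairing (\ref{eq:sum}) with $z$ gives $\sum_j\|Y_j\|^2\leq(z,\xi_0)$.

Let $\epsilon=-1$, and write $X_j=k_j(r^{-2}z-\xi_j)$ with $k_j\in K$. Since $(z,k_jz)=\|z\|^2-\frac12\|k_jz-z\|^2$, pairing (\ref{eq:sum}) with $z$ gives $\|k_jz-z\|=O(r)$. The map $Y\mapsto\exp(Y+\theta Y)z$ is a chart of $Kz$ near $z$. So $k_j=\exp(r(Y_j+\theta Y_j))k'_j$, where $Y_j$ is bounded and $k'_j$ fixes $z$. The stabilizer of $z$ in $K$ is the product of $U$ and of the centralizer of $\ga$ in $K$. Hence $k'_j\xi_j\in U\xi_j$, as required. $\Box$

\section{Proofs of the main results}

\subsection{Proof of Theorem A}

Let $\xi\in\Cc^{s+1}$ be generic, and consider the set of pairs $(t,X)$ with $t\in[0,1]$ and $X\in M_t(\xi)$. By Propositions \ref{prop:proper} and \ref{prop:walls}, it is a compact manifold with boundary, and its projection to $[0,1]$ is a submersion. Ehresmann's theorem shows that $M_0(\xi)$ and $M_1(\xi)$ are diffeomorphic. In particular, one is empty if and only if the other is.

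So $\Horn^s(G/H)$ and $\Horn^s(\gq)$ have the same generic elements. By Proposition \ref{prop:proper} and Lemma \ref{lem:dense}, each of these sets is the closure in $\Cc^{s+1}$ of its generic elements. They are therefore equal. $\Box$

\medskip

For the Corollary, Theorem A and equivariance give $\Psi_1(X/2,Y/2)=(hX+h'Y)/2$ for some $h,h'\in H$. It remains to apply (\ref{eq:psi}).

\subsection{Proof of Theorem B}

Let $\xi\in\Cc^{s+1}$ be generic. For every $N\geq0$, the element $N\bz+\xi$ lies in $\Cc^{s+1}$ and is generic. By Lemma \ref{lem:omega}, the stabilizer of $Nz+\xi_j$ in $H$ is the stabilizer of $\xi_j$ in $U$. So the spaces $M_0(N\bz+\xi)$ can all be seen as subsets of one product of homogeneous spaces. By Propositions \ref{prop:proper} and \ref{prop:walls}, they are the fibers of a proper submersion to $[0,\infty)$. Hence they are all empty or all non-empty.

Case $(+)$ of Proposition \ref{prop:limit} now shows that $\xi\in\Horn^s(\gq)$ if and only if $\xi\in\Pi^s$. The set $\Cc$ is open in $\ga^+_L$, so generic elements are dense in $\Pi^s\cap\Cc^{s+1}$. Taking closures in $\Cc^{s+1}$, we obtain $\Horn^s(\gq)=\Pi^s\cap\Cc^{s+1}$. We conclude with Theorem A. $\Box$

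\subsection{Proof of Theorem C}

Let $\mathcal T$ be the set of $\zeta\in\ga^{s+1}$ such that $N\bz+\zeta\in\Horn^s(\gp)$ for all large $N$. By Theorem \ref{theo:cone}, it is the tangent cone at $\bz$ of a convex polyhedral cone. In particular it is closed.

We apply case $(-)$ of Proposition \ref{prop:limit} to $\xi\in(\ga^+_L)^{s+1}$. If $\xi^*\in\mathcal T$, then $\xi\in\Pi^s$. Conversely, we have $\xi^*\in\mathcal T$ for every generic $\xi\in\Pi^s$, hence for every $\xi\in\Pi^s$ by Lemma \ref{lem:dense}. So
$$
\xi\in\Pi^s\Longleftrightarrow\xi^*\in\mathcal T.
$$
Theorem C follows from this equivalence, Theorem B and Theorem \ref{theo:thompson}. $\Box$

\section{Facets of the cone $\Horn^s(G/H)$}\label{sec:facets}

\subsection{Belkale-Kumar data}

Let $G'$ be a complex simple group whose Weyl group is $W$ acting on $\ga$. Let $\varpi$ be a fundamental coweight, $P'\subset G'$ the corresponding maximal parabolic subgroup, and $W^\varpi$ the set of minimal length representatives of $W/W_\varpi$. Each $v\in W^\varpi$ defines a Schubert class $\sigma_v\in H^{2\ell(v)}(G'/P',\mathbb Z)$. We denote by $\odot_0$ the deformed cup product of Belkale and Kumar \cite{BK}. It is the ordinary cup product when $G'/P'$ is a Grassmannian.

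\begin{defi}
A {\em Belkale-Kumar datum} is a family $(\varpi;v_1,\ldots,v_s;v_0)$, with $v_j\in W^\varpi$, such that $\sigma_{v_0}$ has coefficient $1$ in $\sigma_{v_1}\odot_0\cdots\odot_0\sigma_{v_s}$.
\end{defi}

The next statement is the precise form of Theorem \ref{theo:cone}. It combines the reduction to $G'$ \cite{KLM1,KLM2}, the inequalities of \cite{BK}, and their irredundancy \cite{Re}.

\begin{theo}\label{theo:BK}
An element $\zeta\in(\ga^+)^{s+1}$ belongs to $\Horn^s(\gp)$ if and only if
\begin{equation}\label{eq:BK}
(\zeta_0,v_0\varpi)\leq\sum_{j=1}^s(\zeta_j,v_j\varpi)
\end{equation}
for every Belkale-Kumar datum. None of these inequalities can be omitted.
\end{theo}

\subsection{The reverse triangle inequalities}

We call a datum {\em balanced} if $(z,v_0\varpi)=(z,v_1\varpi)=\cdots=(z,v_s\varpi)$.

\begin{theo}\label{theo:facets}
An element $\xi\in\Cc^{s+1}$ belongs to $\Horn^s(G/H)$ if and only if
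\begin{equation}\label{eq:reverse}
(\xi_0,w_Lv_0\varpi)\geq\sum_{j=1}^s(\xi_j,w_Lv_j\varpi)
\end{equation}
for every balanced Belkale-Kumar datum. None of these inequalities can be omitted. In particular, $\Horn^s(G/H)$ is a convex cone that depends only on $(\ga,W,z)$.
\end{theo}

\pf The elements $(0,\ldots,z,\ldots,0;z)$ belong to $\Horn^s(\gp)$. So $(z,v_0\varpi)\leq(z,v_j\varpi)$ for every datum and every $j$. It follows that (\ref{eq:BK}) is an equality at $\bz$ exactly when the datum is balanced.

Let $\xi\in\Cc^{s+1}$ and $\zeta=N\bz+\xi^*$. For large $N$, the element $\zeta$ lies in $(\ga^+)^{s+1}$ and satisfies (\ref{eq:BK}) for all the data which are not balanced. For a balanced datum, (\ref{eq:BK}) is equivalent to (\ref{eq:reverse}). So the first assertion follows from Theorem C.

Fix a balanced datum. By Theorem \ref{theo:BK}, some $\zeta\in(\ga^+)^{s+1}$ violates (\ref{eq:BK}) for this datum and for no other one. For large $N$, the element $N\bz+\zeta^*$ lies in $\Cc^{s+1}$. It violates (\ref{eq:reverse}) for this datum and for no other balanced one. $\Box$

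\section{Arbitrary real forms: proof of Theorem D}

In this section $G$ is complex and simply connected, and $H$ is the fixed group of an antiholomorphic involution $\tau$. Proposition \ref{prop:proper} is no longer available, and we use Fuchsian systems instead.

Put $n=s+1$ and $\xi_n=-\xi_0$. Then $\xi\in\Horn^s_{se}(G/H)$ if and only if there is a {\em polygon with sides $\xi_j$}. By this we mean points $x_0,\ldots,x_n=x_0$ of $G/H$ such that
$$
x_{j-1}=c_jH,\qquad x_j=c_je^{\xi_j}H\qquad\hbox{for some } c_j\in G.
$$
We fix real numbers $u_1>\cdots>u_n$. They cut $\R\cup\{\infty\}$ into the intervals $I_j=(u_{j+1},u_j)$, $1\leq j<n$, and an interval $I_0=I_n$ containing $\infty$. Powers of $u-u_j$ are taken with the principal branch.

\subsection{The first inclusion}

Let $X_j\in H\xi_j$, $1\leq j\leq n$, have sum zero, and put $R_j=X_j/i\pi\in\gh$. Let $F$ be a $G$-valued solution, on the upper half-plane, of
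\begin{equation}\label{eq:fuchs}
F^{-1}dF=\sum_{j=1}^nR_j\frac{du}{u-u_j}.
\end{equation}
The right hand side is regular at $\infty$, and takes values in $\gh$ along the real axis. So $F(u)H$ is a constant $x_j$ on each interval $I_j$.

The eigenvalues of $\ad R_j$ are purely imaginary, so there is no resonance. Near $u_j$ we can write $F=c\,(u-u_j)^{R_j}f(u)$, for a unique holomorphic $f$ with $f(u_j)=1$. By uniqueness, $f$ takes values in $H$ on the real axis. Hence $x_{j-1}=cH$ and $x_j=ce^{X_j}H$. We have found a polygon with sides $\xi_j$.

\subsection{Fuchsian tuples}

Let $\Zc$ be the complex manifold of tuples $Z\in\gog^n$ such that each $e^{2Z_j}$ is regular semisimple and $e^{2Z_n}\cdots e^{2Z_1}=1$. A tuple $Z\in\Zc$ defines a flat $G$-bundle on the punctured sphere, with monodromies $e^{2Z_j}$. We extend it across $u_j$ by the gluing function $(u-u_j)^{Z_j/i\pi}$, and get a holomorphic principal bundle $E_Z$ on $\mathbb P^1$. A section of $E_Z$ is a multivalued holomorphic map $F$ to $G$, with these left monodromies, such that
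\begin{equation}\label{eq:local}
F(u)=(u-u_j)^{Z_j/i\pi}f_j(u)
\end{equation}
in the upper half-plane near $u_j$, with $f_j$ holomorphic and $G$-valued at $u_j$. Such an $F$ solves an equation of the form (\ref{eq:fuchs}), with $i\pi R_j=f_j(u_j)^{-1}Z_j$ and $\sum_jR_j=0$. We say that $Z$ is {\em Fuchsian} if $E_Z$ has a section.

\begin{lem}\label{lem:fuchsian}
The tuples which are not Fuchsian form a nowhere dense analytic subset of $\Zc$.
\end{lem}

\pf By Grothendieck's theorem, $E_Z$ is trivial if and only if $(\ad E_Z)(-1)$ has no non-zero section. So our subset is analytic, by semicontinuity. It is not all of $\Zc$: if the $Z_j$ commute and have sum zero, then $F=\prod_j(u-u_j)^{Z_j/i\pi}$ is a section. It remains to show that $\Zc$ is connected.

The map $Z\mapsto(e^{2Z_j})_j$ makes $\Zc$ a covering of a Zariski open subset of $\{m_n\cdots m_1=1\}\simeq G^{n-1}$. Take a base point $(m_j)$ in a maximal torus $T$, such that the products $m_{j+1}m_j$ are regular (indices modulo $n$). This is possible since $n\geq3$. As $G$ is simply connected, the $Z_j$ above this point are determined up to $i\pi$ times the coroot lattice. So it suffices to find, for each $j$ and each root $\alpha$, a loop which adds $\pm i\pi\alpha^\vee$ to $Z_j$ and fixes the other entries.

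Let $\phi:SL_2(\C)\to G$ be the homomorphism attached to $\alpha$. Write $m_j=c\,\phi(A)$ and $m_{j+1}=c'\phi(A')$, where $A,A'$ are diagonal and $c,c'\in T$ centralize the image of $\phi$. Let $A'$ move in its conjugacy class, the product $A'A$ being kept fixed. This product is diagonal and different from $\pm1$. So the trace of $A$ is a non-constant affine function of the upper left entry $a$ of $A'$. The map $A'\mapsto a$ has connected fibers and a continuous section over $\C$. We can therefore choose a loop along which an eigenvalue of $A$ turns once around $0$, avoiding the finitely many values for which $m_j$ is singular. This loop has the required effect. $\Box$

\subsection{The second inclusion}

Consider a polygon with sides $\xi_j\in\ga_{se}$. Put $Z_j=c_j\xi_j$, and $y_j=g\tau(g)^{-1}$ where $x_j=gH$. We have
\begin{equation}\label{eq:y}
y_j=e^{2Z_j}y_{j-1},\qquad\tau(y_j)=y_j^{-1},\qquad\Ad(y_{j-1})\tau(Z_j)=-Z_j.
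\end{equation}

The set $H\ga_{se}$ is open in $\gq$ \cite{We}, and $X\mapsto e^XH$ is a local diffeomorphism on it. So we may move the vertices freely by a small amount. The $Z_j$ vary analytically, and the sides can be chosen close to the original ones. After such a motion all the $\xi_j$ are regular, so that $Z\in\Zc$.

The map $gH\mapsto g\tau(g)^{-1}$ identifies $G/H$ with a totally real submanifold of $G$ of maximal dimension. The map $(y_j)\mapsto(y_jy_{j-1}^{-1})$ is a holomorphic submersion from $G^n$ to $\{m_n\cdots m_1=1\}$. Hence an open set of polygons cannot be sent into a nowhere dense analytic subset of $\Zc$. By Lemma \ref{lem:fuchsian}, a further small motion makes $Z$ Fuchsian. It remains to prove that $\xi\in\Horn^s_{se}(\gq)$ in that case.

Let $F$ be a section of $E_Z$. We multiply it on the right by a constant so that $F(\infty)H=x_0$. Let $F_j$ be its continuation to the lower half-plane through $I_j$. By (\ref{eq:local}) we have $F_j=e^{2Z_j}F_{j-1}$, so $F_j=y_jy_0^{-1}F_0$. For $u$ in the upper half-plane, we put
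$$
F^\dagger(u):=y_0\,\tau\big(F_0(\bar u)\big)=y_{j-1}\,\tau\big(F_{j-1}(\bar u)\big).
$$
Near $u_j$, relations (\ref{eq:local}) and (\ref{eq:y}) give
$$
F^\dagger(u)=(u-u_j)^{Z_j/i\pi}\,y_{j-1}\,\tau\big(f_j(\bar u)\big).
$$
So $F^\dagger$ is another section of $E_Z$. The holomorphic map $F^{-1}F^\dagger:\mathbb P^1\to G$ is constant, and it equals $1$ at $\infty$. Thus $f_j(u_j)=y_{j-1}\tau(f_j(u_j))$, which means that $f_j(u_j)\in c_jH$. The elements $i\pi R_j=f_j(u_j)^{-1}c_j\xi_j$ therefore lie in $H\xi_j$, and their sum is zero. $\Box$

\section{Example: products of $J$-expansive matrices}\label{sec:example}

Let $\mathbb F=\R$, $\C$ or $\mathbb H$, let $p,q\geq1$ and $n=p+q$. We take $G=SL_n(\mathbb F)$, and for $z$ the traceless part of $J/2$. Then $\tau(X)=-JX^*J$. Let
$$
\Cc_{p,q}=\{a\in\R^n\,;\ a_1\geq\cdots\geq a_p>a_{p+1}\geq\cdots\geq a_n\}.
$$
We say that a matrix $A$ has {\em type} $a\in\Cc_{p,q}$ if $A=ue^au'$ with $u,u'\in U(p,q;\mathbb F)$. The numbers $e^{2a_i}$ are then the eigenvalues of $JA^*JA$. The group $U(p,q;\mathbb F)$ is generated by $H$ and by the diagonal unitary matrices, which normalize $H$ and commute with $e^a$. So, after removing scalar factors, the possible types of $A$, $B$ and $AB$ are the points of $\Horn^2(G/H)$.

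To $I=\{i_1<\cdots<i_r\}\subset\{1,\ldots,n\}$ we attach the partition $\nu(I)=(i_r-r,\ldots,i_1-1)$. Let $i\mapsto\bar\imath$ be the permutation which reverses each of the blocks $\{1,\ldots,p\}$ and $\{p+1,\ldots,n\}$. Theorem \ref{theo:facets} takes the following form.

\begin{coro}
Let $a,b,c\in\Cc_{p,q}$. There exist matrices $A,B$ over $\mathbb F$ such that $A$, $B$, $AB$ have types $a$, $b$, $c$ if and only if $\sum_ic_i=\sum_ia_i+\sum_ib_i$ and
$$
\sum_{i\in I_0}c_{\bar\imath}\ \geq\ \sum_{i\in I_1}a_{\bar\imath}+\sum_{i\in I_2}b_{\bar\imath}
$$
for all the subsets $I_0,I_1,I_2$ of the same cardinality $r$, $0<r<n$, such that:
\begin{itemize}
\item the Littlewood-Richardson coefficient $c^{\nu(I_0)}_{\nu(I_1),\nu(I_2)}$ is equal to $1$;
\item $I_0$, $I_1$ and $I_2$ have the same number of elements in $\{1,\ldots,p\}$.
\end{itemize}
\end{coro}

\begin{exam}
For $(p,q)=(2,1)$, the conditions on $a,b,c\in\Cc_{2,1}$ are
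$$
\boxed{
\begin{array}{c}
c_1+c_2+c_3=a_1+a_2+a_3+b_1+b_2+b_3\\[1mm]
c_1\geq a_1+b_2,\qquad c_1\geq a_2+b_1\\[1mm]
a_2+b_2\leq c_2\leq a_1+b_1\\[1mm]
c_3\leq a_3+b_3
\end{array}}
$$
For $(p,q)=(2,2)$ one finds thirteen inequalities. They are those listed in \cite[\S6]{P1} for the additive problem, as Theorem A predicts.
\end{exam}

\end{document}
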